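\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\tw}{\widetilde w}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Self-adjointness of the Wheeler--DeWitt operator for the Mixmaster universe and the Bianchi models of class A}
\author{Claude}
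\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be the Wheeler--DeWitt operator of a diagonal vacuum Bianchi model of class A with cosmological constant $\Lambda$. It is a wave operator on $\R^{1+2}$ with an exponentially growing potential. We prove that $P$ is essentially self-adjoint if and only if either $\Lambda<0$, or $\Lambda=0$ and the model is not of type VIII. In particular, the Hamiltonian constraint of the Mixmaster universe (type IX) has a unique self-adjoint realization. We then show that its non-positive spectrum is purely absolutely continuous with infinite multiplicity, as predicted by Marolf from a WKB approximation.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a three-dimensional unimodular Lie group with structure constants $n=(n_1,n_2,n_3)$ and a diagonal left-invariant metric with eigenvalues $A_1,A_2,A_3$. The six possibilities
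\[
n=(0,0,0),\quad(1,0,0),\quad(1,-1,0),\quad(1,1,0),\quad(1,1,-1),\quad(1,1,1)
\]
are the \emph{Bianchi types} I, II, VI$_0$, VII$_0$, VIII and IX, which form class A (see \cite{HW}). The Misner variables $(\alpha,\beta)=(\alpha,\beta_+,\beta_-)\in\R\times\R^2$ are defined by
\[
A_i=e^{2\alpha+2e_i\cdot\beta},\qquad e_1=(1,\sqrt3),\quad e_2=(1,-\sqrt3),\quad e_3=(-2,0).
\]
Thus $e^{3\alpha}$ is the volume and $\beta$ measures the anisotropy. With a lapse proportional to the volume, the Hamiltonian constraint of general relativity is quantized as the \emph{Wheeler--DeWitt operator} \cite{DeWitt,Misner}
\begin{equation}\label{eq:P}
P=\Box+U,\qquad U=U_n+\Lambda e^{6\alpha},\qquad U_n=\sum_i n_i^2A_i^2-2\sum_{i<j}n_in_jA_iA_j .
\end{equation}
Here $\Box=\partial_\alpha^2-\Delta$, and $\Delta$ and $\nabla$ always act on $\beta$. Positive physical constants have been absorbed in a translation of $\alpha$ and in the cosmological constant $\Lambda\in\R$. We regard $P$ as a symmetric operator in $L^2(\R^3)$ with domain $\Cc(\R^3)$.

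A standard way of constructing physical states is to decompose $L^2(\R^3)$ with respect to the constraint, or to average over the group $e^{-itP}$. Both procedures start from a self-adjoint realization of $P$. Realizations exist because $P$ is real. The question is whether there is only one, that is, whether the quantum theory is determined without boundary conditions at zero volume, infinite volume or infinite anisotropy.

The most important case is type IX with $\Lambda=0$, Misner's \emph{Mixmaster universe}. Marolf \cite{Marolf} quantized it along these lines in 1994. He assumed that a suitable self-adjoint extension had been chosen, and studied its spectrum by a self-consistent WKB approximation. To our knowledge, neither the uniqueness of the extension nor the resulting description of the spectrum has been proved. We prove both, and we decide the question of uniqueness for every type and every $\Lambda$.

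\begin{remark}
Self-adjointness has been studied in detail for isotropic models, see \cite{FP} and, in loop quantum cosmology, \cite{KL,KP}. For wave operators on spacetimes, essential self-adjointness is known in static \cite{DS}, non-trapping asymptotically Minkowski \cite{Vasy,NT1} and asymptotically static \cite{NT2} settings. It may fail on geodesically complete, globally hyperbolic spacetimes \cite{Kam}. These results do not cover time-dependent potentials that grow exponentially and take both signs.
\end{remark}

\subsection{Example: the isotropic models}

If the anisotropy is suppressed, one obtains the ordinary differential operator
\[
P_{\rm iso}=\partial_\alpha^2+U_{\rm iso},\qquad U_{\rm iso}=-3ke^{4\alpha}+\Lambda e^{6\alpha},\qquad k\in\{-1,0,1\}.
\]
Weyl's criterion applies to it \cite[Theorems X.7--X.9]{RS2}. The endpoint $-\infty$ is always limit point. The endpoint $+\infty$ is limit point if $U_{\rm iso}$ is bounded above. Otherwise all solutions are $O(U_{\rm iso}^{-1/4})$, and it is limit circle. Hence $P_{\rm iso}$ is essentially self-adjoint exactly when $\Lambda<0$, or $\Lambda=0$ and $k\ge0$.

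In the Mixmaster model both behaviours occur at once. If $\beta$ is frozen near the origin, the potential tends to $-\infty$ with $\alpha$, and $+\infty$ is limit point. If $\beta$ is frozen on one of the potential walls, where $U>0$, that endpoint is limit circle. The variables do not separate, so one has to decide which effect prevails.

\subsection{The general case and the spectrum}

\begin{theorem}\label{thm:main}
Let $P$ be the operator \eqref{eq:P} with domain $\Cc(\R^3)$.
\begin{itemize}
\item If $\Lambda<0$, then $P$ is essentially self-adjoint for every type.
\item If $\Lambda=0$, then $P$ is essentially self-adjoint for the types I, II, VI$_0$, VII$_0$ and IX. For type VIII both deficiency indices are infinite.
\item If $\Lambda>0$, then both deficiency indices are infinite for every type.
\end{itemize}
\end{theorem}

The main case is type IX with $\Lambda=0$. For it we replace $\alpha$ by the time function
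\begin{equation}\label{eq:T}
T=\alpha+\frac1{15}\log\sum_i e^{2e_i\cdot\beta}.
\end{equation}
At large $T$, a multiple of its Lorentzian gradient has a positive commutator with $P$, modulo $P$ itself. The resulting estimate carries the decaying weight $e^{-5T/4}$, which is compensated by the spatial curvature and by the zero-point energy in the three channels of the potential. Since $P$ is hyperbolic, an $L^2$ solution need not have finite energy, and we must regularize it. We do so with the resolvent of the same vector field. The commutator estimate then becomes a differential inequality in the resolvent parameter.

The second result concerns the spectrum. It does not depend on the choice of the extension, when there is a choice.

\begin{theorem}\label{thm:spec}
Let $\widetilde P$ be a self-adjoint extension of $P$, for any type and any $\Lambda$. Then $\sigma(\widetilde P)=\R$. The part of $\widetilde P$ in its spectral subspace for $(-\infty,0]$ is unitarily equivalent to multiplication by $E$ in $L^2((-\infty,0),dE;\ell^2)$. In particular, $0$ is not an eigenvalue.
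\end{theorem}

For the Mixmaster model this is the description of the non-positive spectrum obtained heuristically in \cite[Section III]{Marolf}. It also excludes the possibility, raised there, that the positive spectrum is discrete.

\subsection{Further remarks}

\paragraph{Related ideas.}
The classical counterpart of the type IX statement is the recollapse theorem of Lin and Wald \cite{LW}, which we do not use. Monotone quantities linear in the momenta are a familiar tool for Bianchi models \cite{HU}. Positive commutators are a standard method of spectral theory \cite{Mourre}, applied to the self-adjointness of wave operators in \cite{Vasy,NT1}. The use of zero-point energy in narrowing channels is due to Simon \cite{Simon}.

\paragraph{Other quantizations.}
Replacing $\partial_\alpha^2$ by $e^{-p\alpha}\partial_\alpha e^{p\alpha}\partial_\alpha$, in $L^2(e^{p\alpha}d\alpha\,d\beta)$, gives an operator unitarily equivalent to $P-p^2/4$. Hence Theorem~\ref{thm:main} holds for all these factor orderings. We do not treat other choices of the lapse.

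\paragraph{The fibre at zero.}
If a massless scalar field is added, the square of its momentum is $-P$, and Theorem~\ref{thm:spec} describes the whole relevant spectral subspace. In vacuum one also needs to restrict the spectral decomposition to the single value $E=0$. We do not study this restriction.

\subsection{Structure of the paper}

In Section~\ref{sec:geo} we define admissible time functions and construct them for $\Lambda<0$ and for the Mixmaster model. In Section~\ref{sec:esa} we prove that an admissible time function implies essential self-adjointness. Section~\ref{sec:rest} treats the remaining cases of Theorem~\ref{thm:main}, and Section~\ref{sec:spec} contains the proof of Theorem~\ref{thm:spec}.

We write $\partial=(\partial_\alpha,\nabla)$, $\ip fg=\int f\bar g$, and $\|\cdot\|$ for the $L^2$ norm. The letters $c,C$ denote positive constants, and $a\lesssim b$ means $a\le Cb$. We fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$.

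\section{The geometric structure}\label{sec:geo}

\subsection{Admissible time functions}

To a smooth function $T=\alpha+\tau(\beta)$ we associate
\[
Z=\nabla\tau,\qquad B=\operatorname{Hess}\tau,\qquad Y=\partial_\alpha-Z\cdot\nabla,\qquad m=1+e^{3T}.
\]
The vector field $Y$ is the Lorentzian gradient of $T$, and $YT=1-|Z|^2$.

\begin{definition}\label{def:adm}
Let $U$ be a smooth real function on $\R^3$. We say that $T$ is \emph{admissible} for $U$ if there are a smooth function $G\ge0$ and constants $c_0,\mu>0$, $\kappa\in(0,3]$, $\delta\in(0,1]$ with the following properties.
\begin{itemize}
\item[(H0)] $|Z|\le1/3$, all derivatives of $Z$ are bounded, $B\ge0$, and $-CB\le (Z\cdot\nabla)B\le CB$.
\item[(H1)] $|U|+|YU|+|Y^2U|+|YG|\le CG$ and $G-U\le Cm^2$. Moreover, $YU-c_0G$ is bounded on $\{T\le0\}$.
\item[(H2)] $2\mu U-YU\ge cG-C$, and for all $(\omega,\xi)\in\R\times\R^2$
\[
\kappa(\omega-Z\cdot\xi)^2-B(\xi,\xi)+\mu(|\xi|^2-\omega^2)\ge c(\omega^2+|\xi|^2).
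\]
\item[(H3)] For all $f\in\Cc(\R^3)$,
\[
\int e^{(2\kappa+\delta)T}|f|^2\le C\|f\|_\En^2,\qquad\text{where}\quad \|f\|_\En^2=\int|\partial f|^2+(1+G)|f|^2 .
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:crit}
If $U$ has an admissible time function, then $\Box+U$ is essentially self-adjoint on $\Cc(\R^3)$.
\end{theorem}

The proof is given in Section~\ref{sec:esa}. Here we construct the time functions.

\subsection{The Mixmaster potential}

Let $n=(1,1,1)$ and $\Lambda=0$. Set
\[
S=A_1+A_2+A_3,\qquad N=\frac{A_1A_2A_3}{S}=\frac{e^{6\alpha}}S,\qquad \theta_i=\frac{A_i}S,\qquad G=U+18N .
\]
If $s_2,s_3$ are the elementary symmetric functions of the $\theta_i$, then $U=S^2(1-4s_2)$ and $N=S^2s_3$. Schur's inequality $1-4s_2+9s_3\ge0$ and the bound $S\ge3e^{2\alpha}$ give
\begin{equation}\label{eq:schur}
U\ge-9N\ge-3e^{4\alpha},\qquad |U|\le G,\qquad 9N\le G.
\end{equation}

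We first estimate the zero-point energy.

\begin{lemma}\label{lem:zero}
For $f\in\Cc(\R^3)$ one has $\int S|f|^2\lesssim\int|\nabla f|^2+G|f|^2$.
\end{lemma}

\begin{proof}
Let $a_i=\sqrt{A_i}$ and $\Phi=S-2\sum_{i<j}a_ia_j$. This is a known solution of the Euclidean Hamilton--Jacobi equation of the model, up to a factor \cite{GL}. Since $|e_i|=|e_i+e_j|=2$ for $i\neq j$,
\[
\Delta\Phi=16S-8\sum_{i<j}a_ia_j\ge8S,\qquad \nabla\Phi=2\sum_i a_i(a_i-a_j-a_k)e_i,
\]
where $\{i,j,k\}=\{1,2,3\}$.

We claim that $|\nabla\Phi|^2\lesssim G$. By symmetry we may assume $A_1\ge A_2\ge A_3$. With $d=A_1-A_2$ we have $|\nabla\Phi|^2\lesssim d^2+A_1A_3$. From $U=d^2-A_3(2A_1+2A_2-A_3)$ and $A_2A_3\le3N$ we get
\[
d^2\le U+4A_1A_3,\qquad A_1A_3=dA_3+A_2A_3\le \frac{d^2}8+9N .
\]
Hence $d^2\le2U+72N$, and the claim follows from \eqref{eq:schur}. Finally,
\[
8\int S|f|^2\le-2\Re\int\bar f\,\nabla\Phi\cdot\nabla f\le\int|\nabla f|^2+|\nabla\Phi|^2|f|^2 .\qedhere
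\]
\end{proof}

\begin{proposition}\label{prop:IX}
The function \eqref{eq:T} is admissible for the Mixmaster potential, with $\mu=1$, $\kappa=5/4$, $\delta=5/16$ and $c_0=28/15$.
\end{proposition}

\begin{proof}
For $\xi\in\R^2$ put $x_i=e_i\cdot\xi$ and $\bar x=\sum\theta_ix_i$. Then $\sum x_i=0$, $\sum x_i^2=6|\xi|^2$, and
\[
Z=\frac2{15}\sum_i\theta_ie_i,\qquad
B(\xi,\xi)=\frac4{15}\Big(\sum_i\theta_ix_i^2-\bar x^2\Big)=\frac4{15}\sum_{i<j}\theta_i\theta_j(x_i-x_j)^2 .
\]
Since $|Z|\le4/15$ and $\nabla\theta_i=\theta_i(2e_i-15Z)$, condition (H0) holds.

Next, $Z\cdot\nabla A_j=\frac8{15}(3\theta_j-1)A_j$ and $\partial U/\partial A_j=2S(2\theta_j-1)$. Therefore
\[
Z\cdot\nabla U=\frac{16}{15}S^2\sum_j\theta_j(2\theta_j-1)(3\theta_j-1)=\frac{16}{15}S^2(2-8s_2+18s_3)=\frac{32}{15}(U+9N).
\]
As $\partial_\alpha U=4U$, we obtain
\begin{equation}\label{eq:YU}
YU=\frac{28}{15}U-\frac{96}5N,\qquad 2U-YU=\frac2{15}(U+144N)\ge\frac2{15}G .
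\end{equation}
Moreover $|YN|\lesssim N$, and $N\le e^{4T}$ because $\tau\ge0$. With \eqref{eq:schur} and \eqref{eq:YU} this proves (H1) and the first part of (H2).

For the second part, relabel so that $x_1\le x_2\le x_3$. The convex function $x^2+x_2x$ equals $-x_1x_3$ at $x=x_1$ and at $x=x_3$, so it is at most $-x_1x_3$ at $x=x_2$. Using $-\bar x^2/4\le x_2^2+x_2\bar x$, we find
\[
\sum_i\theta_ix_i^2-\frac{\bar x^2}4\le x_2^2+\sum_i\theta_i(x_i^2+x_2x_i)\le x_2^2-x_1x_3=3|\xi|^2 .
\]
In terms of $\zeta=Z\cdot\xi=\frac2{15}\bar x$ this reads $B(\xi,\xi)+\frac{45}4\zeta^2\le\frac45|\xi|^2$. With $y=\omega-\zeta$, the quadratic form in (H2) is therefore at least
\[
\frac54y^2-(y+\zeta)^2+\frac{45}4\zeta^2+\frac15|\xi|^2\ge\frac18y^2+\frac15|\xi|^2 ,
\]
which proves (H2).

Finally, $e^{15T}=e^{13\alpha}S=(SN)^{13/6}S\le(S+N)^{16/3}$. Since $2\kappa+\delta=45/16$, we get $e^{(2\kappa+\delta)T}\le S+N$. Now (H3) follows from Lemma~\ref{lem:zero} and \eqref{eq:schur}.
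\end{proof}

\subsection{Negative cosmological constant}

For the types other than IX one has $U_n\ge0$, see \eqref{eq:null} and \eqref{eq:VIII} below. Together with \eqref{eq:schur} this shows that, for every type,
\begin{equation}\label{eq:Uplus}
U_+:=U_n+3e^{4\alpha}\ge0,\qquad \partial_\alpha U_+=4U_+ .
\end{equation}

\begin{proposition}\label{prop:neg}
If $\Lambda<0$, then $T=\alpha$ is admissible for every type.
\end{proposition}

\begin{proof}
Here $Z=0$, $B=0$ and $Y=\partial_\alpha$. Take $G=U_++e^{6\alpha}$, $c_0=4$, $\mu=5/2$, $\kappa=11/4$ and $\delta=1/2$. Conditions (H0), (H1) and (H3) follow at once from \eqref{eq:Uplus}. Condition (H2) holds because $\kappa>\mu$ and
\[
2\mu U-YU=U_++|\Lambda|e^{6\alpha}-3e^{4\alpha}\ge cG-C .\qedhere
\]
\end{proof}

\section{The operator along the time function}\label{sec:esa}

In this section $P=\Box+U$, where $U$ has an admissible time function $T$, and we prove Theorem~\ref{thm:crit}. Let $\En=\{f\in H^1:\sqrt G f\in L^2\}$, with the norm in (H3). The space $\Cc$ is dense in $\En$, and the form of $P$,
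\[
q(f,g)=\int-\partial_\alpha f\,\partial_\alpha\bar g+\nabla f\cdot\nabla\bar g+Uf\bar g ,
\]
is bounded on $\En$. For a Hermitian form $\fa$ we write $\fa(f)=\fa(f,f)$. If $\fa'\ge0$, a bound $|\fa|\lesssim\fa'$ on the diagonal implies $|\fa(f,g)|^2\lesssim\fa'(f)\fa'(g)$.

\subsection{The commutator}

In this section $\chi$ stands for $\chi(T)$, unless an argument is shown. Define
\[
W=\exp\Big(-\kappa\int_0^T\chi(t)\,dt\Big),\qquad v=WY,\qquad h=\tfrac12\operatorname{div}v+\mu\chi W,\qquad X=v+h .
\]
Thus $W=1$ for $T\le0$, and $W$ is a multiple of $e^{-\kappa T}$ for $T\ge1$. In particular $W^{-1}\lesssim m$. The coefficients of $X$ and all their derivatives are $O(W)$.

For a form $\fa(f,g)=\int a^{jk}\partial_jf\,\partial_k\bar g+a_0f\bar g$ with smooth real coefficients and $a^{jk}=a^{kj}$, put
\begin{equation}\label{eq:sharp}
\fa^\sharp(f,g)=\fa(Xf,g)+\fa(f,Xg),\qquad f,g\in\Cc .
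\end{equation}
Integration by parts shows that $\fa^\sharp$ is a form of the same kind, with coefficients
\begin{equation}\label{eq:coef}
\begin{aligned}
a^{jk}_\sharp&=2\mu\chi Wa^{jk}-v(a^{jk})+a^{lk}\partial_lv^j+a^{jl}\partial_lv^k,\\
a_{0\sharp}&=2\mu\chi Wa_0-v(a_0)-\partial_k(a^{jk}\partial_jh).
\end{aligned}
\end{equation}
In particular $\fc=q^\sharp$ is given by
\begin{equation}\label{eq:c}
\begin{aligned}
\fc(f)={}&\int2W\Big[\kappa\chi|Yf|^2-B(\nabla f,\nabla\bar f)+\mu\chi\big(|\nabla f|^2-|\partial_\alpha f|^2\big)\Big]\\
&+\int\big[W(2\mu\chi U-YU)+\Box h\big]|f|^2 .
\end{aligned}
\end{equation}
Up to a bounded potential, $\fc$ is non-positive where $T\le0$ and positive where $T\ge1$. To quantify this, let $\sigma(t)=e^t/(1+e^t)$, write $\sigma=\sigma(T)$, and introduce the non-negative forms
\begin{gather*}
\fb(f)=\int W\big(2B(\nabla f,\nabla\bar f)+c_0G|f|^2\big),\\
\fl(f)=\int\sigma W\big(|\partial f|^2+G|f|^2\big)+|f|^2,\qquad \fd=\fb+\fl .
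\end{gather*}
They are bounded on $\En$. We denote by $\fd_-(f)$ the integral defining $\fd(f)$, restricted to $\{T<1\}$.

\begin{lemma}\label{lem:forms}
The following estimates hold:
\begin{itemize}
\item[(a)] $|\fc+\fb|\lesssim\fl$, and hence $|\fc|\lesssim\fd$;
\item[(b)] $\fc(f)\ge c\,\fd(f)-C\fd_-(f)-C\|f\|^2$;
\item[(c)] $|\fb^\sharp|+|\fc^\sharp|\lesssim\fd$, and $|\fa^\sharp|\lesssim\fa$ for $\fa=\fl,\ \fd,\ \|\cdot\|_\En^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We compare integrands. On $\{T\ge0\}$ we have $\sigma\ge1/2$. By (H0), (H1) and \eqref{eq:coef}, the integrands of $\fb$, $\fc$, $\fb^\sharp$ and $\fc^\sharp$ are bounded there by a multiple of that of $\fl$.

On $\{T\le0\}$ we have $v=Y$ and $\chi=0$. The integrand of $\fc+\fb$ is then $(c_0G-YU+\Box h)|f|^2=O(|f|^2)$, which proves (a). In the same region \eqref{eq:coef} turns the matrix $B$ into $(Z\cdot\nabla)B-2B^2$, which lies between $-CB$ and $CB$. The zero order coefficients of $\fb^\sharp$ and $\fc^\sharp$ are $O(1+G)$ by (H1). This gives the first bound in (c). The bounds for $\fl^\sharp$ and for the norm of $\En$ follow from $|\partial(\sigma W)|\lesssim\sigma W$ and $|YG|\lesssim G$, and the bound for $\fd^\sharp$ follows by addition.

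Finally, (b) follows by applying (H2) to \eqref{eq:c} on $\{T\ge1\}$.
\end{proof}

\subsection{Regularization along the flow}

The vector field $v$ is bounded, so $X$ generates a group $e^{sX}$ of weighted composition operators preserving $\Cc$. On $\Cc$ one has $\frac d{ds}\fa(e^{sX}f)=\fa^\sharp(e^{sX}f)$. By Lemma~\ref{lem:forms}(c) and Gronwall's lemma, the group is strongly continuous and bounded by $e^{C|s|}$ for each of the norms
\[
\|\cdot\|_\En,\qquad \fd^{1/2},\qquad \fl^{1/2},\qquad \|\varrho(T)\,\cdot\|\quad\text{with }\varrho>0,\ |\varrho'|\le4\varrho .
\]
Thus, for $\lambda\ge\lambda_0$ with $\lambda_0$ large, the resolvents
\[
R_\pm=(\lambda\pm X)^{-1}=\int_0^\infty e^{-\lambda s}e^{\mp sX}\,ds
\]
have norm at most $2/\lambda$ for all these norms. We enlarge $\lambda_0$ when necessary. Since $\Cc$ is dense and invariant, it is a core for the generator. Hence \eqref{eq:sharp} extends to the domain of the generator, in any of these norms for which $\fa$ and $\fa^\sharp$ are bounded.

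Given $f$, we write
\[
w=w_\lambda=R_+f,\qquad \tw=R_-f .
\]
Then
\begin{equation}\label{eq:tw}
\tw+w=2\lambda R_-w,\qquad \tw-w=2R_-Xw .
\end{equation}
In particular each of the above norms of $\tw$ is at most five times that of $w$. Since $YT>0$, the restriction of $w$ to a set $\{T<t\}$ depends only on the restriction of $f$ to that set.

Let $\Dom$ be the space of all $f$ such that $mf\in L^2$ and $Pf\in H^{-1}$, with the norm
\[
\|f\|_\Dom=\|mf\|+\|Pf\|_{H^{-1}} .
\]
We call \emph{multiplier} a smooth function that is bounded together with all its derivatives. The formula
\[
P(\eta f)=\eta Pf+2\partial_\alpha(f\partial_\alpha\eta)-2\nabla\cdot(f\nabla\eta)-f\Box\eta
\]
shows that multipliers act boundedly on $\Dom$. Applied to dilates of a cut-off function, it also shows that compactly supported elements are dense. For such elements $Uf\in L^2$ and $\Box f\in H^{-1}$, so they can be mollified. Hence $\Cc$ is dense in $\Dom$.

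\begin{lemma}\label{lem:reg}
Let $f\in\Dom$ and $\lambda\ge\lambda_0$. Then $w\in\En$ and $\|w\|_\En\lesssim\|f\|_\Dom$. For every multiplier $\eta$,
\begin{align}
\|R_+(\eta f)-\eta w\|_\En&\lesssim\lambda^{-1}\|f\|_\Dom,\label{eq:comm}\\
\|\eta w\|_\En&\lesssim\|\eta W^{-1}Xw\|+\lambda^{-1}\|f\|_\Dom,\label{eq:ell}
\end{align}
with constants depending only on bounds for $\eta$ and its derivatives. Moreover,
\begin{equation}\label{eq:key}
\fc(w,\tw)=\ip{Pf}{\tw}-\overline{\ip{Pf}{w}} .
\end{equation}
Finally, for $\fa\in\{\fb,\fc\}$ the function $I_\fa(\lambda)=\lambda\fa(w)+\frac12\fa^\sharp(w)$ satisfies
\begin{equation}\label{eq:ode}
I_\fa'(\lambda)=-\Re\fa(w,\tw)+O\big(\lambda^{-1}\fd(w)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let first $f\in\Cc$. Since $|Z|\le1/3$ and $G-U\le Cm^2$,
\[
\|w\|_\En^2\le2q(w)+6\|Yw\|^2+C\|mw\|^2 .
\]
From $f=(\lambda+X)w$ we get $\lambda q(w)+\frac12\fc(w)=\Re\ip{Pf}w$. Therefore
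\[
|q(w)|\lesssim\lambda^{-1}\big(\|f\|_\Dom+\|w\|_\En\big)\|w\|_\En .
\]
Also $Y=W^{-1}X+O(1)$ and $\|mw\|\le2\|mf\|/\lambda$. For $\lambda_0$ large we conclude that
\begin{equation}\label{eq:ell0}
\|w\|_\En\lesssim\|W^{-1}Xw\|+\lambda^{-1}\|f\|_\Dom\lesssim\|f\|_\Dom,
\end{equation}
where the last step uses $Xw=f-\lambda w$. By density, $w\in\En$ and \eqref{eq:ell0} holds for all $f\in\Dom$.

For a multiplier $\eta$ one has
\[
R_+(\eta f)=\eta w-R_+\big(v(\eta)w\big),\qquad XR_+(\eta f)=\eta Xw+\lambda R_+\big(v(\eta)w\big).
\]
The first identity gives \eqref{eq:comm}. The second one, with \eqref{eq:ell0} applied to $\eta f$, then gives \eqref{eq:ell}.

By \eqref{eq:ell0} and density, it is enough to prove the remaining identities for $f\in\Cc$, the differential one being understood in integrated form. We have
\[
\fc(w,\tw)=q(f-\lambda w,\tw)+q(w,\lambda\tw-f)=q(f,\tw)-q(w,f),
\]
which is \eqref{eq:key}. Next, $I_\fa=\Re\fa(w,f)$ and $\partial_\lambda w=-R_+w$. Hence
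\[
I_\fa'=-\Re\fa\big(R_+w,(\lambda-X)\tw\big)=-\Re\fa(w,\tw)+\Re\fa^\sharp(R_+w,\tw).
\]
The last term is $O(\lambda^{-1}\fd(w))$ by Lemma~\ref{lem:forms}(c).
\end{proof}

Taking $\eta=\sqrt{\sigma W}$ in \eqref{eq:ell}, we obtain
\begin{equation}\label{eq:l}
\fl(w)\le C_1\int\frac\sigma W|Xw|^2+C\lambda^{-2}\|f\|_\Dom^2 .
\end{equation}

\subsection{Truncated deficiency vectors}

Since $P$ is real, Theorem~\ref{thm:crit} amounts to showing that $Pu=iu$ has no non-zero distributional solution in $L^2$. Suppose that $u$ is a solution with $\|u\|=1$. For $L\in\R$, and for a constant $K\ge3$ to be fixed in Lemma~\ref{lem:past}, set
\[
\psi_L=(1+e^{T-L})^{-K},\qquad f=f_L=\psi_Lu,\qquad \gamma=\frac{K\sigma(T-L)}W .
\]
Because $Y$ is the Lorentzian gradient of $T$, the first order part of $[P,\psi_L]$ is a multiple of $Y$. This gives
\begin{equation}\label{eq:f}
Pf=(i+b)f-2\gamma Xf,
\end{equation}
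where $b$ is a real function, bounded uniformly in $L$. Thus $f\in\Dom$ and $\|f\|_\Dom\lesssim\|mf\|$, uniformly in $L$. We introduce
\[
F(\lambda)=\int\gamma|Xw|^2,\qquad J(\lambda)=\lambda^2\Im\ip{\gamma Xw}w,\qquad r(\lambda)=\Re\ip{(i+b)f}{\tw-w}.
\]
One may think of $J(\lambda)$ as the net flux through the cut-off at frequencies below $\lambda$, and of $\int_\lambda^\infty F$ as the absolute flux at frequencies above $\lambda$. Let $D$ be the self-adjoint operator in $L^2$ such that $X=iD+\mu\chi W$.

\begin{lemma}\label{lem:flux}
For $\lambda_0\le\lambda\le\lambda'$ one has
\begin{gather}
\Re\fc(w,\tw)\le-3F(\lambda)+r(\lambda),\label{eq:re}\\
\Big|\int_\lambda^{\lambda'}r\Big|\lesssim\|f\|\big(\|\arctan(D/\lambda)f\|+\lambda^{-1}\|f\|\big),\label{eq:r}\\
|J'(\lambda)|\lesssim F(\lambda)+\lambda^{-2}.\label{eq:J}
\end{gather}
Here $\lambda_0$ is independent of $K$ and $L$, and the implicit constants are independent of $L$. Moreover, for fixed $L$ and $\lambda\to\infty$,
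\begin{equation}\label{eq:im}
\|f\|^2=2J(\lambda)+O\big(\lambda\fd(w)\big)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:coef},
\begin{equation}\label{eq:parts}
\ip{\gamma Xg_1}{g_2}+\ip{\gamma g_1}{Xg_2}=\ip{\gamma\rho g_1}{g_2},
\end{equation}
where $\rho$ is real and $|\rho|\le CW$, uniformly in $K$ and $L$. Writing $Xf=(\lambda+X)Xw$, we deduce
\begin{equation}\label{eq:pair}
\ip{\gamma Xf}{R_-g}=\ip{\gamma Xw}{g+\rho R_-g},\qquad g\in\{w,Xw\}.
\end{equation}
Indeed, this holds when $f$ is replaced by an element of $\Cc$, and both sides are continuous on $\Dom$ by \eqref{eq:tw} and Lemma~\ref{lem:reg}.

We insert \eqref{eq:f} in \eqref{eq:key} and use \eqref{eq:tw} and \eqref{eq:pair}. The real part is
\[
\Re\fc(w,\tw)=r-4\Re\ip{\gamma Xf}{R_-Xw}=r-4F\big(1+O(\lambda^{-1})\big),
\]
which gives \eqref{eq:re}. The imaginary part, multiplied by $\lambda/2$, is
\[
\frac\lambda2\Im\fc(w,\tw)=\Im\ip{(i+b)f}{\lambda^2R_-R_+f}-2J+O\big(\|Xw\|\|f\|\big).
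\]
As $\lambda\to\infty$ we have $\lambda R_\pm\to1$ strongly in $L^2$, and thus $Xw\to0$. This proves \eqref{eq:im}.

In $L^2$ one has $R_\pm=(\lambda\pm iD)^{-1}+O(\lambda^{-2})$. Therefore
\[
\int_\lambda^{\lambda'}(R_--R_+)=2i\big(\arctan(D/\lambda)-\arctan(D/\lambda')\big)+O(\lambda^{-1}),
\]
and \eqref{eq:r} follows from the spectral theorem.

Finally, $\partial_\lambda(\lambda w)=R_+Xw$. By \eqref{eq:parts},
\[
J'=2\lambda\Im\ip{\gamma Xw}{R_+Xw}+\lambda\Im\ip{\gamma\rho R_+Xw}{w}.
\]
The first term is $O(F)$. The second is $O(\lambda^{-1}F^{1/2})$, since $\gamma\rho^2$ is bounded and $\|\lambda w\|\le2$. This proves \eqref{eq:J}.
\end{proof}

\subsection{The endpoint $T=-\infty$}

\begin{lemma}\label{lem:past}
If $K$ is large enough, then $\lambda\fd(R_+f_L)\to0$ as $\lambda\to\infty$, for every $L\in\R$. Moreover, the function
\[
\varepsilon(\lambda)=\sup_{L\ge0}\lambda\fd_-(R_+f_L)
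\]
is bounded on $[\lambda_0,\infty)$ and tends to zero at infinity.
\end{lemma}

\begin{proof}
Let first $L\le0$. Then $\gamma\ge K\sigma/W$, and \eqref{eq:l} gives
\begin{equation}\label{eq:lF}
\fl(w)\le\frac{C_1}KF+C\lambda^{-2}\|f\|_\Dom^2 .
\end{equation}
By \eqref{eq:ode}, Lemma~\ref{lem:forms}(a) and \eqref{eq:re},
\[
I_\fb'\le-3F+r+C_2\fl(w)+C\lambda^{-1}\fb(w).
\]
The constants $C_1$ and $C_2$ do not depend on $K$. We now fix $K\ge\max\{3,C_1C_2\}$, so that
\[
I_\fb'+F\le r+C\lambda^{-1}\fb(w)+C\lambda^{-2}\|f\|_\Dom^2 .
\]
We integrate from $\lambda_0$, using \eqref{eq:r} and $I_\fb=\lambda\fb(w)+O(\|f\|_\Dom^2)$:
\[
\lambda\fb(w_\lambda)+\int_{\lambda_0}^\lambda F\lesssim\|f\|_\Dom^2+\int_{\lambda_0}^\lambda \nu\fb(w_\nu)\,\frac{d\nu}{\nu^2}.
\]
Gronwall's lemma and \eqref{eq:lF} yield, uniformly in $L\le0$,
\begin{equation}\label{eq:past}
\sup_{\lambda\ge\lambda_0}\lambda\fb(w_\lambda)+\int_{\lambda_0}^\infty\fl(w_\nu)\,d\nu\lesssim\|mf_L\|^2 .
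\end{equation}
By the resolvent identity, $\fl(w_\lambda)\lesssim\fl(w_\nu)$ for $\nu\in[\lambda,2\lambda]$. Hence \eqref{eq:past} also implies that $\lambda\fl(w_\lambda)\to0$.

Now let $L$ be arbitrary and take $L'\le\min\{L,0\}$. Then $f_L=\eta f_{L'}$, where $\eta=\psi_L/\psi_{L'}$ is a multiplier. On $\{T\le L'\}$, both $\eta$ and $\partial\eta$ are bounded independently of $L$ and $L'$. On $\{T\ge L'\}$, the function $\sigma$ is bounded below. Therefore
\[
\fd(\eta g)\le C\fb(g)+C_{L,L'}\,\fl(g),\qquad g\in\En,
\]
with $C$ independent of $L'$. Taking $g=R_+f_{L'}$ and using \eqref{eq:comm} and \eqref{eq:past}, we get
\[
\limsup_{\lambda\to\infty}\lambda\fd(R_+f_L)\le C\|mf_{L'}\|^2 .
\]
Since $m\psi_{L'}\le m\psi_0$ is bounded, the right-hand side tends to zero as $L'\to-\infty$, by dominated convergence. This proves the first claim.

For $L\ge0$, the multipliers $\eta_L=(1-\chi(T-1))\psi_L/\psi_0$ satisfy uniform bounds, and $f_L=\eta_Lf_0$ on $\{T<1\}$. Hence $R_+f_L=R_+(\eta_Lf_0)$ on that set. By \eqref{eq:comm}, $\varepsilon(\lambda)\lesssim\lambda\fd(R_+f_0)+\lambda^{-1}$, and the second claim follows.
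\end{proof}

\subsection{The endpoint $T=+\infty$}

From now on $L\ge0$, and all constants are independent of $L$.

\begin{lemma}\label{lem:future}
There is $\lambda_1\ge\lambda_0$ such that $\lambda\fd(R_+f_L)\le C$ for all $\lambda\ge\lambda_1$ and $L\ge0$. Moreover,
\[
\lim_{\lambda\to\infty}\ \limsup_{L\to\infty}\int_\lambda^\infty F=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ode} and \eqref{eq:re},
\[
I_\fc'\ge3F-r-C\lambda^{-1}\fd(w).
\]
By Lemma~\ref{lem:past}, $I_\fc(\lambda)\to0$ as $\lambda\to\infty$. By Lemma~\ref{lem:forms}(b,c), for $\lambda\ge\lambda_1$ with $\lambda_1$ large,
\[
I_\fc(\lambda)\ge c\lambda\fd(w)-C\varepsilon(\lambda)-C\lambda^{-1}.
\]
Let $M=\sup_{\lambda\ge\lambda_1}\lambda\fd(w_\lambda)$, which is finite for each $L$ by Lemma~\ref{lem:past}. Integrating from $\lambda$ to infinity and using \eqref{eq:r}, we obtain
\begin{equation}\label{eq:future}
\lambda\fd(w_\lambda)+\int_\lambda^\infty F\le C_3\Big(\varepsilon(\lambda)+\|\arctan(D/\lambda)f_L\|+\frac{1+M}\lambda\Big).
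\end{equation}
The constant $C_3$ does not change when $\lambda_1$ is increased. For $\lambda_1\ge2C_3$ we take the supremum over $\lambda$ and absorb the term containing $M$. This gives $M\le C$.

As $L\to\infty$ we have $f_L\to u$ in $L^2$, and $\arctan(D/\lambda)u\to0$ as $\lambda\to\infty$. The second claim now follows from \eqref{eq:future}.
\end{proof}

It remains to control the flux at bounded frequencies. This is the only place where (H3) is used.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Fix $\lambda\ge\lambda_1$. By Lemma~\ref{lem:future}, $\fl(w)\le C$ uniformly in $L$. Since $\gamma\le K\sigma/W$ for $L\ge0$, we have $F(\lambda)\lesssim\fl(w)$. Since $\sigma(T-L)\le e^{\delta(T-L)}$, condition (H3) applied to $\sqrt{\sigma W}\,w$ gives
\[
\int\gamma|w|^2\lesssim e^{-\delta L}\Big(\|w\|^2+\int e^{(2\kappa+\delta)T}\sigma W|w|^2\Big)\lesssim e^{-\delta L}\,\fl(w).
\]
By the Cauchy--Schwarz inequality, $J(\lambda)\to0$ as $L\to\infty$.

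On the other hand, \eqref{eq:im} and Lemma~\ref{lem:past} show that $\|f_L\|^2=2\lim_{\nu\to\infty}J(\nu)$. By \eqref{eq:J},
\[
\|f_L\|^2\le2|J(\lambda)|+C\int_\lambda^\infty F+\frac C\lambda .
\]
We let $L\to\infty$ and then $\lambda\to\infty$. Lemma~\ref{lem:future} gives $\|u\|=0$, a contradiction.
\end{proof}

With Propositions~\ref{prop:IX} and~\ref{prop:neg}, this proves Theorem~\ref{thm:main} for the Mixmaster model and for $\Lambda<0$.

\section{The remaining models}\label{sec:rest}

\subsection{The types I, II, VI$_0$ and VII$_0$}

Let $\Lambda=0$ and $n_3=0$. In the variables $s=\alpha+\beta_+$, $t=\alpha-\beta_+$ and $x=\beta_-$,
\begin{equation}\label{eq:null}
U=e^{4s}V(x),\qquad V=\big(n_1e^{2\sqrt3x}-n_2e^{-2\sqrt3x}\big)^2 .
\end{equation}
Thus $P=4\partial_s\partial_t+H_s$, where $H_s=-\partial_x^2+e^{4s}V$.

\begin{proposition}
If $\Lambda=0$ and $n_3=0$, then $P$ is essentially self-adjoint.
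\end{proposition}

\begin{proof}
Since $V\ge0$, the operator $H_s$ is limit point at $\pm\infty$, so it is essentially self-adjoint on $\Cc(\R)$. For $\phi\in\Cc(\R)$,
\[
\|H_s\phi\|^2=\|\phi''\|^2+e^{8s}\|V\phi\|^2+e^{4s}\int\big(2V|\phi'|^2-V''|\phi|^2\big),
\]
and $V''\le48(V+2)$. Hence the closure of $H_s$ has the domain $\mathcal K=\{\phi\in H^2:V\phi\in L^2\}$, independent of $s$. Kato's theorem \cite{Kato} applies to self-adjoint families with constant domain that are strongly $C^1$ on that domain. For $k\neq0$ it provides a unitary propagator for the equation $4ik\partial_s\phi+H_s\phi=0$, and the solutions with data in $\mathcal K$ belong to $C(\R;\mathcal K)\cap C^1(\R;L^2)$.

Let $u\in L^2$ solve $Pu=iu$, and let $\hat u_k$ be its Fourier transform in $t$. For almost every $k$, the function $\hat u_k\in L^2(\R^2)$ solves $(4ik\partial_s+H_s)\hat u_k=i\hat u_k$. By density we may test this equation with $g(s)\phi(s)$, where $g\in\Cc(\R)$ and $\phi$ is a solution as above. We find that $p(s)=\ip{\hat u_k(s)}{\phi(s)}$ satisfies $4kp'=p$. Since $p\in L^2(\R)$, it vanishes. As the propagator is unitary and $\mathcal K$ is dense, $\hat u_k=0$. Thus $u=0$.
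\end{proof}

\subsection{Type VIII and positive cosmological constant}

From now on we view functions as depending on $\alpha$ with values in $L^2(\R^2)$. We denote $\partial_\alpha$ by a prime, and the norm and scalar product of $L^2(\R^2)$ by $|\cdot|_2$ and $(\cdot,\cdot)$. Let $H=-\Delta+U(\alpha,\cdot)$. By finite propagation speed, the Cauchy problem for $P$ with data in $\Cc(\R^2)$ has a global smooth solution, which has compact support in each strip $|\alpha|\le C$.

\begin{proposition}
If $\Lambda>0$, or if $\Lambda=0$ and the type is VIII, then both deficiency indices of $P$ are infinite.
\end{proposition}

\begin{proof}
We claim that there are $0<p<p_1$ such that, for large $\alpha$,
\begin{equation}\label{eq:lc}
U\ge0,\qquad U'\le2pU,\qquad H\ge ce^{p_1\alpha}\quad\text{on }\Cc(\R^2).
\end{equation}
For $\Lambda>0$ this follows from \eqref{eq:Uplus}, with $p=7/2$ and $p_1=6$. For type VIII,
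\begin{equation}\label{eq:VIII}
U_n=(A_1-A_2)^2+2A_3(A_1+A_2)+A_3^2 .
\end{equation}
Integration by parts gives $-\partial_{\beta_-}^2+(A_1-A_2)^2\ge\partial_{\beta_-}(A_1-A_2)=2\sqrt3(A_1+A_2)$. Hence, for $\Lambda=0$,
\[
H\ge2(A_1+A_2)(1+A_3)\ge8e^{3\alpha},
\]
and \eqref{eq:lc} holds with $p=2$ and $p_1=3$.

Let $g$ solve $Pg=0$ with Cauchy data $(\phi,\pm i\phi)$, where $\phi\in\Cc(\R^2)$. Put
\[
Q=|g'|_2^2+(Hg,g)+p\Re(g',g).
\]
By \eqref{eq:lc}, as $\alpha\to\infty$ the last term is negligible compared with the sum of the first two, and
\[
Q'=(U'g,g)+p|g'|_2^2-p(Hg,g)\le(p+o(1))Q .
\]
Therefore $|g|_2^2\lesssim e^{(p-p_1+o(1))\alpha}$. It follows that $u=\chi(\alpha)g\in L^2$ and $Pu\in\Cc$, so $u$ is in the domain of $P^*$. Since $\Im(g',g)$ is constant in $\alpha$,
\[
\Im\ip{P^*u}u=\int(\chi^2)'\,\Im(g',g)\,d\alpha=\pm|\phi|_2^2 .
\]
By von Neumann's decomposition, the left-hand side equals $\|u_+\|^2-\|u_-\|^2$, where $u_\pm$ is the component of $u$ in $\ker(P^*\mp i)$. For each choice of the sign, the linear map $\phi\mapsto u_\pm$ is thus injective on $\Cc(\R^2)$.
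\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The spectrum}\label{sec:spec}

Let $\widetilde P$ be a self-adjoint extension of $P$, for any type and any $\Lambda$. Both lemmas below depend only on the behaviour of $U$ at small volume.

\begin{lemma}\label{lem:ac}
The spectrum of $\widetilde P$ in $(-\infty,0]$ is purely absolutely continuous.
\end{lemma}

\begin{proof}
Fix $\phi\in\Cc(\R^3)$ and $E\le0$. Let $g$ be the solution of $(P-E)g=\phi$ that vanishes for large $\alpha$. With $U_+$ as in \eqref{eq:Uplus}, put
\[
Q=|g'|_2^2+|\nabla g|_2^2+\big((U_++|E|+e^{4\alpha})g,g\big).
\]
We have $U_+'\ge0$, and $|U-U_+|\lesssim e^{4\alpha}$ for $\alpha\le0$. Hence $Q'\ge-Ce^{2\alpha}Q$ for negative $\alpha$ below the support of $\phi$. It follows that $Q$ stays bounded as $\alpha\to-\infty$, locally uniformly in $E$. In particular,
\[
|g'|_2\le C,\qquad |g|_2\le C(1+|\alpha|),\qquad |E|\,|g|_2^2\le C .
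\]
For large $R$, the function $g_R=\chi(2+\alpha/R)g\in\Cc(\R^3)$ therefore satisfies
\[
\|(P-E)g_R-\phi\|\lesssim R^{-1/2}.
\]
Thus the range of $P-E$ is dense, and $E$ is not an eigenvalue of $\widetilde P$. This includes $E=0$.

If $E$ varies in a compact subset of $(-\infty,0)$, we also have $\|g_R\|\lesssim R^{1/2}$. Let $\Pi$ be the spectral projection of $\widetilde P$ for $[E-R^{-1},E+R^{-1}]$. Then
\[
\|\Pi\phi\|\le R^{-1}\|g_R\|+CR^{-1/2}\lesssim R^{-1/2}.
\]
So the spectral measure of $\phi$ has a locally bounded density on $(-\infty,0)$. Since $\Cc$ is dense in $L^2$, the lemma follows.
\end{proof}

To find the multiplicity we use wave packets that move towards small volume and are too slow to reach the receding potential walls. Let $P_0$ be the self-adjoint closure of $\Box$, and let $\mathcal H_\Gamma$ be the space of $L^2$ functions whose Fourier transform vanishes outside the cone $\Gamma=\{(\omega,\xi):\omega>2|\xi|\}$.

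\begin{lemma}\label{lem:wave}
The limit $\Omega\phi=\lim_{t\to+\infty}e^{it\widetilde P}e^{-itP_0}\phi$ exists for every $\phi\in\mathcal H_\Gamma$.
\end{lemma}

\begin{proof}
We use Cook's method \cite[Section XI.3]{RS3}. It suffices to consider $\hat\phi\in\Cc(\Gamma)$. The symbol of $P_0$ is $|\xi|^2-\omega^2$. The group velocities $(-2\omega,2\xi)$ of $\phi$ therefore form a compact subset of the open cone $\{\alpha<-2|\beta|\}$. Choose a smooth function $\zeta$, compactly supported in this cone and equal to $1$ near that subset. With $z=(\alpha,\beta)$, put
\[
\phi_t=\zeta(z/t)\,e^{-itP_0}\phi\in\Cc(\R^3),\qquad t\ge1 .
\]
By non-stationary phase, on the support of $1-\zeta(\cdot/t)$ the function $e^{-itP_0}\phi$ and its derivatives are $O((t+|z|)^{-j})$ for every $j$. Moreover,
\begin{equation}\label{eq:small}
|U|\lesssim e^{4\alpha+8|\beta|}+e^{6\alpha},
\end{equation}
so $U=O(e^{-ct})$ on the support of $\phi_t$. Hence $\|(i\partial_t-P)\phi_t\|$ is integrable in $t$, and $e^{it\widetilde P}\phi_t$ converges. Since $\|\phi_t-e^{-itP_0}\phi\|\to0$, the lemma follows.
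\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
The operator $\Omega$ is an isometry that intertwines the unitary groups of $P_0|_{\mathcal H_\Gamma}$ and $\widetilde P$. In the coordinates $E=|\xi|^2-\omega^2$ and $\xi/\omega$ on $\Gamma$, the operator $P_0|_{\mathcal H_\Gamma}$ is unitarily equivalent to multiplication by $E$ in $L^2((-\infty,0);\ell^2)$. Thus the absolutely continuous part of $\widetilde P$ has infinite multiplicity at almost every $E<0$. With Lemma~\ref{lem:ac} and the separability of $L^2$, this proves the stated unitary equivalence.

By \eqref{eq:small}, $U$ tends to zero uniformly on the ball of radius $R$ centred at $(-10R,0,0)$, as $R\to\infty$. Given $E\in\R$, choose $(\omega,\xi)$ with $|\xi|^2-\omega^2=E$. Cutting off $e^{i(\omega\alpha+\xi\cdot\beta)}$ to these balls produces a Weyl sequence for $\widetilde P$ at $E$. Hence $\sigma(\widetilde P)=\R$.
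\end{proof}

\end{document}
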